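\documentclass{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\one}{\mathbf 1}
\newcommand{\SP}{\mathcal S^+}
\newcommand{\ve}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Stability preserving semigroups and their generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all linear operators $A$ on polynomials of bounded degree for which $e^{tA}$ preserves stability for every $t\geq 0$. A real operator has this property exactly when its coefficient polynomials of order three and higher vanish and those of order two are non-positive. We also characterize the finite Markov chains which preserve the strong Rayleigh property, and deduce that on infinitely many sites the only such particle systems are the symmetric exclusion processes with independent creation and annihilation. A further consequence is a converse to the operator form of the Suzuki--Fisher circle theorem.\newline
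{\bf MSC 30C15, 26C10, 47D06, 60K35, 82B20}
\end{abstract}
\maketitle

\section{Introduction}
A polynomial in $x=(x_1,\dots,x_n)$ is {\it stable} if it does not vanish when all variables lie in the open upper half-plane. For a real polynomial in one variable this means that all zeros are real. Borcea and Br\"and\'en \cite{BB}, extending the work of P\'olya and Schur \cite{PS}, showed that whether a linear operator preserves stability is decided by its symbol. In many applications, however, the operator is an exponential $e^{tA}$. One is given the generator $A$, which may be a Hamiltonian or a table of transition rates, and the symbol of $e^{tA}$ cannot be computed.

The best known instance comes from probability. A probability measure $\mu$ on a finite box in $\mathbb Z_{\geq0}^n$ is {\it strongly Rayleigh} if its generating polynomial $\sum_\eta\mu(\eta)x^\eta$ is stable. Borcea, Br\"and\'en and Liggett \cite{BBL} showed that this property implies negative association, and that it is preserved by the symmetric exclusion process. Harris \cite{Harris} had determined which monotone Markov chains preserve positive correlations, and one would like a result of the same kind for negative dependence. This leads to two problems.

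\begin{prob}\label{p1}
Determine the linear operators $A$ for which $e^{tA}$ preserves stability for all $t\geq0$.
\end{prob}
\begin{prob}\label{p2}
Determine the particle systems which preserve the strong Rayleigh property.
\end{prob}

The first problem does not contain the second, since in the second only polynomials with non-negative coefficients are tested. The earlier results known to us give either examples or classifications within special families. Wagner \cite{Wagner} allowed creation and annihilation of particles in the exclusion process, and Purbhoo \cite{Purbhoo} found further generators acting on multi-affine polynomials. The Heisenberg ferromagnets of Asano \cite{Asano} and of Suzuki and Fisher \cite{SF} are examples for the unit disc. As for classifications, Liggett and Vandenberg-Rodes \cite{LV} settled Problem \ref{p2} for birth--death chains on one site. Ruelle \cite{Ruelle} proved that among classical spin systems, whose Hamiltonians are diagonal, only ferromagnetic pair interactions have the Lee--Yang property at all temperatures.

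Reading preservation off coefficient polynomials is a theme of the work of Forg\'acs and Piotrowski \cite{FP} on Hermite multiplier sequences. They write an operator as $\sum Q_k(x)D^k$ and express the coefficient polynomials $Q_k$ through alternating binomial sums of the eigenvalues. They then detect the failure of reality preservation through a sign condition on two coefficients whose degrees differ by two \cite[Theorem 3.1 and Lemma 3.8]{FP}. We study the coefficient polynomials of the generator. It turns out that no eigenbasis is then needed, and that our sign conditions are sufficient as well as necessary.

We solve Problem \ref{p1} for real and complex polynomials of bounded degree in each variable (Theorem \ref{main}), and for real operators which do not raise the total degree (Theorem \ref{unbounded}). We solve Problem \ref{p2} for all Markov chains on a finite box (Theorem \ref{markov}), where new examples such as the anti-voter model on a complete graph appear. We also solve it for Feller processes on $\{0,1\}^S$, with $S$ infinite, whose generators have the cylinder functions as a core (Theorem \ref{infinite}). There the known examples are the only ones. Section \ref{quantum} treats quantum spins, and Section \ref{open} lists some questions that remain.

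\section{Preliminaries}
\subsection{Stable polynomials}
Let $\HH$ be the open upper half-plane and $\D$ the open unit disc. We write $\one=(1,\dots,1)$, and $e_1,\dots,e_n$ for the unit vectors. Fix a vector $\kappa$ of positive integers. Let $V_\kappa$ be the space of real polynomials of degree at most $\kappa_j$ in $x_j$ for each $j$, and $V_\kappa^\C$ its complexification. The set of stable polynomials in $V_\kappa$ with non-negative coefficients is denoted by $\SP$. We use the following known facts.

\begin{thm}\label{facts}\
\begin{enumerate}
\item[(a)] A limit of stable polynomials of bounded degree is stable or zero, and so is a partial derivative of a stable polynomial \cite{Wagner}.
\item[(b)] The non-zero coefficients of a homogeneous stable polynomial all have the same argument \cite[Theorem 6.1]{COSW}.
\item[(c)] For real $g$ and $h$, the polynomial $g+ih$ is stable if and only if $g(x)+yh(x)$ is stable in $(x,y)$. In that case $g$ is stable or zero \cite{BB,Wagner}.
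\item[(d)] The homogenization of a stable polynomial with non-negative coefficients is stable \cite[Theorem 4.5]{BBL}.
\item[(e)] A non-zero quadratic form with non-negative coefficients is stable if and only if its matrix has exactly one positive eigenvalue \cite[Theorem 5.3]{COSW}.
\end{enumerate}
\end{thm}

\begin{defn}
The {\it initial form} of $f\neq0$ at $a\in\R^n$ is the non-zero homogeneous part $h(y)$ of $f(a+y)$ of least degree $m$. If $m\geq2$, then $a$ is a {\it multiple zero} of $f$. A {\it Hessian form} of $f$ at $a$ is then a non-zero quadratic form with non-negative coefficients of the shape $q=\pm\partial^\gamma h$, where $|\gamma|=m-2$.
\end{defn}

If $f$ is stable, then so is $h=\lim_{\lambda\to0^+}\lambda^{-m}f(a+\lambda y)$. By (a) and (b), a real stable polynomial has a Hessian form at each multiple zero, and its Hessian forms are stable.

\begin{lem}\label{hess}
If $q$ is a Hessian form of $f\in\SP$ at $a$, then $q(x-a)\in\SP$.
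\end{lem}
\begin{proof}
The polynomial $\partial^\gamma f$ lies in $\SP$ and has initial form $\pm q$ at $a$. Its homogenization, in the variables $(x_0,x)$, is stable by (d) and has initial form $\pm q(y-y_0a)$ at $(1,a)$. By (b), the non-zero coefficients of $q(y-y_0a)$ have one sign. They include those of $q(y)$, so they are positive. Now put $y_0=1$.
\end{proof}

\subsection{Coefficient polynomials and rotations}
By Taylor's formula, every linear operator $A$ on $V_\kappa^\C$ has a unique representation $A=\sum_{\alpha\leq\kappa}Q_\alpha(x)\partial^\alpha$, in which
\begin{equation}\label{Q}
\alpha!\,Q_\alpha(a)=A\big[(x-a)^\alpha\big](a)=\sum_{\gamma\leq\alpha}\binom{\alpha}{\gamma}(-a)^{\alpha-\gamma}A[x^\gamma](a).
\end{equation}
For $n=1$ this formula is in \cite[Proposition 216]{Chasse}, and for diagonal $A$ it produces the alternating sums used in \cite{FP}. We say that $A$ has {\it order at most $m$} if $Q_\alpha=0$ for all $|\alpha|>m$.

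For a real polynomial $v$ of degree at most two, the operator
\[
D_{j,v}=v(x_j)\partial_j-\tfrac12\kappa_jv'(x_j)
\]
maps $V_\kappa$ to itself. Put $R_j=(1+x_j^2)\partial_j-\kappa_jx_j$ and $R=\sum_jR_j$. For $\theta\in\R^n$, the {\it rotation} $U_\theta=\exp\big(\sum_j\theta_jR_j\big)$ is given by
\[
U_\theta f(x)=f(\phi(x))\prod_j(\cos\theta_j-x_j\sin\theta_j)^{\kappa_j},\qquad
\phi(x)_j=\frac{x_j\cos\theta_j+\sin\theta_j}{\cos\theta_j-x_j\sin\theta_j}.
\]
Rotations preserve stability and commute with $R$. We denote the coefficient polynomials of $U_\theta AU_\theta^{-1}$ by $Q_\alpha^\theta$. We call $\theta$ {\it finite} if no $\cos\theta_j$ vanishes, and then write $\tan\theta=(\tan\theta_1,\dots,\tan\theta_n)$.

\begin{lem}\label{rot}
If $A$ has order at most $m$, then so does $U_\theta AU_\theta^{-1}$. For $|\alpha|=m$ and finite $\theta$,
\begin{equation}\label{cov}
Q_\alpha^\theta(0)=Q_\alpha(\tan\theta)\prod_j(\cos\theta_j)^{2\alpha_j},
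\end{equation}
and $Q_\alpha$ has degree at most $2\alpha_j$ in $x_j$.
\end{lem}
\begin{proof}
Conjugation by $U_\theta$ turns multiplication by $Q$ into multiplication by $Q\circ\phi$. It turns $\partial_j$ into $(\cos\theta_j-x_j\sin\theta_j)^2\partial_j$ plus a function of $x_j$. Since the coefficients are determined pointwise by (\ref{Q}), the first two claims follow. The left side of (\ref{cov}) is continuous and periodic in $\theta$. Hence $|Q_\alpha(x)|\leq C\prod_j(1+x_j^2)^{\alpha_j}$ on $\R^n$, which gives the degree bound.
\end{proof}

We shall also use the Cayley transform
\[
\mathcal Cp(x)=p\left(\frac{x_1-i}{x_1+i},\dots,\frac{x_n-i}{x_n+i}\right)\prod_j(x_j+i)^{\kappa_j}.
\]
It is a linear bijection of $V_\kappa^\C$, and $\mathcal Cp$ is stable if and only if $p$ has no zeros in $\D^n$. Moreover,
\begin{equation}\label{torus}
|U_\theta\mathcal Cp(0)|=|p(-e^{2i\theta_1},\dots,-e^{2i\theta_n})|.
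\end{equation}

\subsection{Auxiliary results}
The first two lemmas describe a multiple zero just after and just before the moment at which it occurs. They resemble the sign condition in \cite[Lemma 3.8]{FP}. Perturbations of multiple zeros are also used in \cite{LV}, and the rescaling in Lemma \ref{backward} is familiar from the study of parabolic equations \cite{Angenent}.

\begin{lem}\label{forward}
Let $p_t(s)=s^m+t\,r(s)+o(t)$, as $t\to0^+$, be polynomials of bounded degree without zeros in $\HH$. Then $r(0)=0$ if $m\geq3$, $r(0)\leq0$ if $m=2$, and $\im r(0)\geq0$ if $m=1$.
\end{lem}
\begin{proof}
The limit of $t^{-1}p_t(t^{1/m}s)$ is $s^m+r(0)$, which therefore has no zeros in $\HH$. If $r(0)\neq0$, its zeros are equally spaced on a circle about the origin, and the three claims follow.
\end{proof}

\begin{lem}\label{backward}
Let $B=\sum_{|\alpha|\leq2}P_\alpha(x)\partial^\alpha$ be an operator on $V_\kappa$, and put $L=\sum_{|\alpha|=2}P_\alpha(0)\partial^\alpha$. Suppose that $f\in V_\kappa$ and that $e^{-tB}f$ is stable for all small $t\geq0$. Then $Lq\geq0$ for every Hessian form $q$ of $f$ at the origin.
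\end{lem}
\begin{proof}
Let $h$ be the initial form, of degree $m$, and let $q=\pm\partial^\gamma h$. For $2k\leq m$, the polynomial $B^kf$ has no terms of degree below $m-2k$, and its part of degree $m-2k$ is $L^kh$. In the series
\[
\lambda^{-m}\big(e^{-\lambda^2B}f\big)(\lambda y)=\sum_{k=0}^\infty\frac{(-1)^k}{k!}\lambda^{2k-m}(B^kf)(\lambda y),
\]
the terms with $2k>m$ contribute $O(\lambda)$. The limit as $\lambda\to0^+$ is thus $e^{-L}h$, which is non-zero and hence stable. Applying $\partial^\gamma$ shows that $q-Lq$ is stable. So $q(\one)s^2-Lq$ has no zeros in $\HH$. Since $q(\one)>0$, we get $Lq\geq0$.
\end{proof}

\begin{lem}\label{pick}
Let $v\geq0$ on $\R$, with $\deg v\leq2$, and let $t\geq0$. The operators $\exp(itD_{j,v})$, $1+iR$ and $\exp(-tR^2)$ preserve stability on $V_\kappa^\C$.
\end{lem}
\begin{proof}
Let $f$ be stable and $x\in\HH^n$. As a polynomial in $x_j$, $f$ has some degree $d\leq\kappa_j$, and its zeros $r$ satisfy $\im r\leq0$. For $v(s)=(bs+c)^2$ with $b,c\in\R$ we have
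\[
\frac{D_{j,v}f}{f}=\sum_r\frac{(bx_j+c)(br+c)}{x_j-r}-(\kappa_j-d)\,b\,(bx_j+c).
\]
The term indexed by $r$ has imaginary part
\[
\frac{|bx_j+c|^2\im r-|br+c|^2\im x_j}{|x_j-r|^2}\leq0,
\]
and the last term also has non-positive imaginary part. Every non-negative $v$ is a sum of such squares, so $\im(D_{j,v}f/f)\leq0$. For $v=1+s^2$ the inequality is strict. Hence $1+itD_{j,v}$, $1+iR$ and $1+cR$ ($c\in\R$) preserve stability. The exponentials are invertible, and are the limits of $(1+itD_{j,v}/N)^N$ and $(1-tR^2/N)^N$ as $N\to\infty$. Since $1-tR^2/N$ is a product of two operators of the form $1+cR$, the lemma follows.
\end{proof}

Call a stable $f\in V_\kappa$ {\it regular} if no $U_\theta f$ has a multiple zero at the origin. The next lemma is an analogue of Nuij's theorem \cite{Nuij} that the strictly hyperbolic polynomials form an open set.

\begin{lem}\label{nuij}
If $f$ is regular, then all polynomials in $V_\kappa$ sufficiently close to $f$ are stable.
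\end{lem}
\begin{proof}
By Lemma \ref{pick}, $F=f+iRf$ is stable. With $g=U_\theta f$ we have $U_\theta F(0)=g(0)+i\sum_j\partial_jg(0)$. If $g(0)=0$, the numbers $\partial_jg(0)$ are not all zero, and by Theorem \ref{facts}(b) the non-zero ones have one sign. Thus $U_\theta F(0)\neq0$ for all $\theta$.

By (\ref{torus}), $p=\mathcal C^{-1}F$ has no zeros on the unit torus, and it has none in $\D^n$. Apply the maximum principle to $1/p(\rho z)$ and let $\rho\to1^-$. We see that $|p|$ has a positive lower bound on $\D^n$. Consequently $\tilde f+iR\tilde f$ is stable for all $\tilde f\in V_\kappa$ near $f$, and so is $\tilde f$ by Theorem \ref{facts}(c).
\end{proof}

\section{Main results}
Theorems \ref{necessary}, \ref{main} and \ref{unbounded} deal with Problem \ref{p1}, and Theorems \ref{markov} and \ref{infinite} with Problem \ref{p2}. In both cases sufficiency rests on Proposition \ref{crossing}.

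\subsection{The coefficient polynomials of a generator}
\begin{thm}\label{necessary}
Let $A$ be a linear operator on $V_\kappa^\C$, and suppose that $e^{tA}f$ is stable for all stable $f\in V_\kappa$ and all $t\geq0$. Then
\begin{enumerate}
\item[(i)] $Q_\alpha=0$ whenever $|\alpha|\geq3$;
\item[(ii)] $Q_\alpha$ is real and non-positive on $\R^n$ whenever $|\alpha|=2$;
\item[(iii)] $\im Q_\alpha\geq0$ on $\R^n$ whenever $|\alpha|=1$.
\end{enumerate}
\end{thm}
\begin{proof}
For $a\in\R^n$ the polynomial $f=(x-a)^\alpha$ is stable. Hence
\[
(e^{tA}f)(a+s\one)=s^{|\alpha|}+t\,(Af)(a+s\one)+o(t)
\]
has no zeros in $\HH$. By (\ref{Q}), $(Af)(a)=\alpha!\,Q_\alpha(a)$. Now apply Lemma \ref{forward}.
\end{proof}

\subsection{The converse of Theorem \ref{necessary}}
For a real operator $A$ of order at most two we write
\[
L_\theta=\sum_{|\alpha|=2}Q_\alpha^\theta(0)\partial^\alpha.
\]
This operator depends continuously on $\theta$. The next proposition says that stability can be lost only at a multiple zero.

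\begin{prop}\label{crossing}
Let $A$ be an operator of order at most two on $V_\kappa$, and let $\mathcal O\subset V_\kappa$ be an open set with $e^{tA}\mathcal O\subset\mathcal O$ for all $t\geq0$. Suppose that $L_\theta q\leq0$ whenever $F\in\mathcal O$ is stable, $\theta\in\R^n$, and $q$ is a Hessian form of $U_\theta F$ at the origin. Then $e^{tA}f$ is stable for all stable $f\in\mathcal O$ and all $t\geq0$.
\end{prop}
\begin{proof}
The second order part of $R^2$ at the origin is $(\sum_j\partial_j)^2$, which sends a quadratic form $q$ to $2q(\one)$.

Take $\delta>0$ so small that $g=e^{-\delta R^2}f$ lies in $\mathcal O$. By Lemma \ref{pick}, $e^{tR^2}U_\theta g$ is stable for $0\leq t\leq\delta$. If some $U_\theta g$ had a Hessian form $q$ at the origin, Lemma \ref{backward} would give $-2q(\one)\geq0$, which is false. So $g$ is regular.

Fix $T>0$. The curve $e^{tA}g$, $0\leq t\leq T$, is a compact subset of $\mathcal O$. Hence for all small $\ve>0$ the curve
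\[
g_t=e^{t(A-\ve R^2)}g\qquad(0\leq t\leq T)
\]
also lies in $\mathcal O$. Let $\tau$ be the largest number in $[0,T]$ such that $g_t$ is stable for $0\leq t\leq\tau$. It exists by Theorem \ref{facts}(a), since $g_t\neq0$. By Lemma \ref{nuij}, $\tau>0$.

Suppose that some $U_\theta g_\tau$ has a Hessian form $q$ at the origin. Lemma \ref{backward}, with $B=U_\theta(A-\ve R^2)U_\theta^{-1}$, gives
\[
L_\theta q\geq2\ve q(\one)>0,
\]
contrary to the hypothesis. So $g_\tau$ is regular, and Lemma \ref{nuij} forces $\tau=T$. Letting first $\ve$ and then $\delta$ tend to zero, we conclude that $e^{TA}f$ is stable.
\end{proof}

\begin{thm}\label{main}
Let $A$ be a linear operator on $V_\kappa^\C$. Then $e^{tA}$ preserves stability for all $t\geq0$ if and only if $A$ satisfies {\rm(i)--(iii)}. If $A$ is real, then $e^{tA}$ preserves the stable polynomials of $V_\kappa$ for all $t\geq0$ if and only if $A$ satisfies {\rm(i)} and {\rm(ii)}.
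\end{thm}
\begin{proof}
Necessity is Theorem \ref{necessary}. We prove sufficiency.

\smallskip\noindent
{\bf Case 1: real operators and real polynomials.} By (ii), (\ref{cov}) and continuity, the coefficients of every $L_\theta$ are non-positive. Hessian forms have non-negative coefficients, so Proposition \ref{crossing} applies with $\mathcal O=V_\kappa$.

\smallskip\noindent
{\bf Case 2: the general case.} Write $A=A_1+iA_2$ with $A_1$ and $A_2$ real. The operator $A_1$ satisfies (i) and (ii). It still does so when it acts on $V_{(\kappa,1)}$, treating the last variable $y$ as a constant. By Case 1 and Theorem \ref{facts}(c), $e^{tA_1}$ preserves stability on $V_\kappa^\C$.

The operator $A_2$ has order at most one. By Lemma \ref{rot} and (iii), its coefficient of $\partial_j$ is a non-negative polynomial $v_j(x_j)$ of degree at most two. The difference $A_2-\sum_jD_{j,v_j}$ has order zero, so it is a constant, again by Lemma \ref{rot}. The $D_{j,v_j}$ commute, so $e^{itA_2}$ preserves stability by Lemma \ref{pick}. Finally, $e^{tA}$ is invertible and is the limit of $(e^{tA_1/N}e^{itA_2/N})^N$.
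\end{proof}

\begin{rem}
By Lemma \ref{rot}, the coefficients in (ii) are quartics in $x_j$ (when $\kappa_j\geq2$) and biquadratics in $(x_j,x_k)$. Linear combinations of the products $D_{j,v}D_{k,w}$ realize every choice of them. The choice determines a real generator up to a constant and a sum of operators $D_{j,v}$.
\end{rem}

For operators which do not raise the total degree, $e^{tA}$ is defined on the whole polynomial ring, and the answer is more restrictive.

\begin{thm}\label{unbounded}
Let $A$ be a linear operator on $\R[x_1,\dots,x_n]$ which does not raise the total degree. Then $e^{tA}$ preserves stability for all $t\geq0$ if and only if
\[
A=\sum_jp_j(x_j)\partial_j^2-\sum_{j<k}c_{jk}\partial_j\partial_k+\sum_j\Big(b_j+\sum_km_{jk}x_k\Big)\partial_j+c,
\]
where all constants are real, $p_j\leq0$ on $\R$, $\deg p_j\leq2$, $c_{jk}\geq0$, and $m_{jk}\geq0$ for $j\neq k$.
\end{thm}
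\begin{proof}
Assume that stability is preserved. The proof of Theorem \ref{necessary} gives (i) and (ii), and (\ref{Q}) gives $\deg Q_\alpha\leq|\alpha|$. Fix $j$ and a point $z$ with $z_j\in\R$ and $z_k\in\HH$ for all $k\neq j$. We apply Lemma \ref{forward} to constant multiples of $s\mapsto(e^{tA}f)(z+se_j)$.

The choice $f=(x_j-z_j)^2$ shows that $Q_{2e_j}(z)$ is real. By the open mapping theorem, $Q_{2e_j}$ depends on $x_j$ alone. The choice $f=(x_j-z_j)(x_k-b)^N$, with $k\neq j$ and $b\in\R$, gives
\[
\im\left(Q_{e_j}(z)+N\,\frac{Q_{e_j+e_k}(z)}{z_k-b}\right)\geq0\qquad(N=0,1,2,\dots).
\]
Taking $N=0$ yields $m_{jk}\geq0$. Letting $N\to\infty$ yields $\im\big(Q_{e_j+e_k}(z)/(z_k-b)\big)\geq0$ for all real $b$. The argument of $z_k-b$ takes every value in $(0,\pi)$, so $Q_{e_j+e_k}(z)$ is real and non-positive. Hence $Q_{e_j+e_k}$ depends on $x_j$ alone. By symmetry it depends on $x_k$ alone, so it is constant.

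Conversely, a term $m_{jk}x_k\partial_j$ with $j\neq k$ generates the substitutions $x_j\mapsto x_j+tm_{jk}x_k$, which preserve stability. Each other term maps every $V_\kappa$ to itself and is covered by Theorem \ref{main}. The Lie product formula, applied on polynomials of bounded total degree, completes the proof.
\end{proof}

\begin{ex}
Let $A\mathcal H_k=\lambda_k\mathcal H_k$, where $\mathcal H_k=e^{-D^2/2}x^k$ are the Hermite polynomials. Put $g_k=\sum_l\binom kl(-1)^{k-l}\lambda_l$. By \cite[Theorem 3.1]{FP},
\[
Q_k=\sum_{0\leq j\leq k/2}\frac{(-1)^jg_{k-j}}{j!\,(k-2j)!}\,\mathcal H_{k-2j}.
\]
Condition (i) forces $g_k=0$ for $k\geq3$. Then $Q_4=g_2/2$, so $g_2=0$ as well, and $Q_2=-g_1$. Thus $\{e^{t\lambda_k}\}$ is a Hermite multiplier sequence for all $t\geq0$ exactly when $\lambda_k=\lambda_0+kg_1$ with $g_1\geq0$.
\end{ex}

\subsection{Finite Markov chains}
Consider a continuous time Markov chain on $\prod_j\{0,\dots,\kappa_j\}$ with transition rates $r(\eta,\xi)\geq0$. The generating polynomial of its law evolves by $e^{tA}$, where
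\begin{equation}\label{gen}
A[x^\eta]=\sum_{\xi\neq\eta}r(\eta,\xi)(x^\xi-x^\eta).
\end{equation}
The chain preserves the strong Rayleigh property if and only if $e^{tA}\SP\subset\SP$ for all $t\geq0$.

\begin{defn}
A pair $(a,q)$, consisting of a point $a\in\R^n$ and a quadratic form $q(y)=\frac12y^TMy$ with $M$ symmetric, is {\it admissible} if $q(x-a)\in\SP$.
\end{defn}

By Theorem \ref{facts}(e), this means that $M$ has non-negative entries and exactly one positive eigenvalue, that $M_{jj}=0$ whenever $\kappa_j=1$, that $Ma\leq0$ entrywise, and that $a^TMa\geq0$.

\begin{thm}\label{markov}
For the operator $A$ in {\rm(\ref{gen})} the following are equivalent.
\begin{enumerate}
\item The chain preserves the strong Rayleigh property.
\item There are linear maps $T_t=I+tA+o(t)$, $t\to0^+$, with $T_t\SP\subset\SP$.
\item $A$ has order at most two, and for every admissible pair $(a,q)$,
\begin{equation}\label{adm}
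\sum_{|\alpha|=2}Q_\alpha(a)\,\partial^\alpha q\leq0.
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2). Assume (2). If all $a_j\leq0$, then $(x-a)^\alpha\in\SP$. The proof of Theorem \ref{necessary}, with $T_t$ in place of $e^{tA}$, shows that $Q_\alpha(a)=0$ for $|\alpha|\geq3$. These polynomials vanish on an orthant, hence identically. For an admissible pair put $f=q(x-a)$. Then
\[
(T_tf)(a+s\one)=q(\one)s^2+t\,(Af)(a+s\one)+o(t),
\]
and $(Af)(a)$ is the left side of (\ref{adm}). Lemma \ref{forward} gives (3).

Assume (3), and let $\mathcal O$ be the set of polynomials in $V_\kappa$ all of whose coefficients are positive. It is invariant under $e^{tA}$, whose matrix is non-negative with positive diagonal. We check the hypothesis of Proposition \ref{crossing}.

Let $F\in\mathcal O$ be stable, and let $q$ be a Hessian form of $U_\theta F$ at the origin. Take a finite $\psi$ so close to $\theta$ that $G=U_{\theta-\psi}F$ lies in $\mathcal O$. Then $G\in\SP$ and $U_\psi G=U_\theta F$. Hence a positive multiple of
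\[
\tilde q(y)=q(y_1\cos^2\psi_1,\dots,y_n\cos^2\psi_n)
\]
is a Hessian form of $G$ at $a=\tan\psi$. By Lemma \ref{hess}, the pair $(a,\tilde q)$ is admissible. By (\ref{cov}) and (\ref{adm}),
\[
L_\psi q=\sum_{|\alpha|=2}Q_\alpha(a)\,\partial^\alpha\tilde q\leq0.
\]
Letting $\psi\to\theta$ gives $L_\theta q\leq0$, as required.

So $e^{tA}$ maps $\SP\cap\mathcal O$ into $\SP$. This set is dense in $\SP$. Indeed, the substitutions $x_j\mapsto(x_j+\ve)/(1+\ve x_j)$ with $0<\ve<1$, followed by multiplication by $\prod_j(1+\ve x_j)^{\kappa_j}$, map $\SP$ into it. Thus (1) holds.
\end{proof}

\begin{ex}
Let $n=1$ and $\kappa\geq2$, and write $A[x^\eta]=\sum_l\rho_l(\eta)x^{\eta+l}$. By (\ref{Q}), the coefficient of $x^{m+l}$ in $m!\,Q_m$ is the $m$-th difference of $\rho_l$ at $0$. So $A$ has order at most two exactly when every $\rho_l$ is a polynomial of degree at most two. This excludes jumps of size three or more, whose rates vanish at three points.

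Condition (\ref{adm}) says that $Q_2\leq0$ on $(-\infty,0]$. The constant term of $Q_2$ and its coefficient of $x^4$ are then non-positive, which excludes jumps of size two. What remains is
\[
\rho_{-1}=\eta\big(d+\delta(\eta-1)\big),\qquad
\rho_1=(\kappa-\eta)\big(b+\beta(\kappa-\eta-1)\big),
\]
with $Q_2=x(1-x)(\delta-\beta x)$. The chains we seek are therefore those with $b,d,\beta,\delta\geq0$. This is a finite counterpart of the result in \cite{LV}, without the assumption of nearest neighbor jumps.
\end{ex}

When each site holds at most one particle, the possible transitions can be listed.

\begin{prop}\label{rates}
Suppose that a chain on $\{0,1\}^n$, $n\geq2$, preserves the strong Rayleigh property. Then there are non-negative constants $s_{jk},d_j,\delta_j,b_j,\beta_j$ such that its only transitions are these:
\begin{itemize}
\item a particle at $j$ jumps to a vacant site $k$ at rate $s_{jk}$;
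\item a particle at $j$ is removed at rate $d_j+\delta_j\sum_{k\neq j}\eta_k$;
\item a particle is created at a vacant site $j$ at rate $b_j+\beta_j\sum_{k\neq j}(1-\eta_k)$.
\end{itemize}
If all $\delta_j$ and $\beta_j$ vanish, then $s_{jk}=s_{kj}$.
\end{prop}
\begin{proof}
On multi-affine polynomials, the operators $\partial_j$, $N_j=x_j\partial_j$ and $C_j=x_j-x_j^2\partial_j$ remove, count and create a particle at $j$. Their leading coefficients $1$, $x_j$, $-x_j^2$ are linearly independent. The products $\prod_{j\in J}E_j$, with $J\subset\{1,\dots,n\}$ and $E_j\in\{\partial_j,N_j,C_j\}$, form a basis for the operators on $V_\one$. If $J$ is maximal among the sets occurring in $A$, then the coefficient of $\prod_{j\in J}\partial_j$ in $A$ is non-zero. By Theorem \ref{markov}, only sets with $|J|\leq2$ occur.

It follows that no transition changes more than two sites, and that those which change two sites have constant rates. Call these rates $s_{jk}$ for jumps, $u_{jk}$ for double removals, and $v_{jk}$ for double creations. It also follows that single removals and creations at $j$ have rates of the form
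\[
d_j+\sum_{k\neq j}d_{jk}\eta_k\qquad\text{and}\qquad b_j+\sum_{k\neq j}b_{jk}(1-\eta_k),
\]
with $d_j,b_j\geq0$. The diagonal part of $A$ is determined by (\ref{gen}). Replacing $\partial_j,N_j,C_j$ by their leading coefficients, we find that $p_{jk}=Q_{e_j+e_k}$ is given by
\begin{equation}\label{pjk}
\begin{split}
p_{jk}(x_j,x_k)={}&(1-x_jx_k)(u_{jk}-v_{jk}x_jx_k)+(x_j-x_k)(s_{jk}x_k-s_{kj}x_j)\\
&+x_k(1-x_j)(d_{jk}-b_{jk}x_j)+x_j(1-x_k)(d_{kj}-b_{kj}x_k).
\end{split}
\end{equation}
Now apply (\ref{adm}) to $q=y_jy_k$ and, for distinct $j,k,l$, to $q=y_j(y_k+y_l)$. For $w\leq0$ this gives
\[
p_{jk}(w,\lambda)\leq0\quad(\lambda\leq0),\qquad
p_{jk}(w,\lambda)+p_{jl}(w,-\lambda)\leq0\quad(\lambda\in\R).
\]
The first inequality at $w=\lambda=0$ gives $u_{jk}=0$, and along $w=\lambda\to-\infty$ it gives $v_{jk}=0$.

Next, $p_{jk}(0,\lambda)=d_{jk}\lambda-s_{jk}\lambda^2$. Taking $w=0$ and $\lambda$ small in the two inequalities gives $d_{jk}\geq0$ and $d_{jk}=d_{jl}$. The coefficient of $w^2$ in $p_{jk}(w,\lambda)$ is $b_{jk}\lambda-s_{kj}$. Letting $w\to-\infty$ and then taking $|\lambda|$ large gives $b_{jk}\geq0$ and $b_{jk}=b_{jl}$. So we may put $\delta_j=d_{jk}$ and $\beta_j=b_{jk}$.

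If these constants all vanish, then $p_{jk}$ attains the local maximum $0$ at $(-1,-1)$. Its gradient vanishes there, which means that $s_{jk}=s_{kj}$.
\end{proof}

\begin{ex}
The constants $\delta_j$ and $\beta_j$ need not vanish. In the anti-voter model on a complete graph, site $j$ adopts the value $1-\eta_k$ at rate $\delta_j$ for each $k\neq j$. Here $\beta_j=\delta_j$ and all other constants are zero. By (\ref{pjk}), the left side of (\ref{adm}) equals
\[
\sum_j\delta_j(1-a_j)^2(Ma)_j\leq0.
\]
So this model preserves the strong Rayleigh property for arbitrary $\delta_j\geq0$. Unless it is trivial, its generator violates condition (ii) of Theorem \ref{necessary}.
\end{ex}

\subsection{Infinite particle systems}
Let $S$ be countably infinite. A measure on $\{0,1\}^S$ is strongly Rayleigh if all its finite-dimensional marginals are. We write $\eta^j$ for the configuration $\eta$ with its value at $j$ reversed, and $\eta^{jk}$ for $\eta$ with its values at $j$ and $k$ exchanged. Sufficiency in the next theorem is essentially known \cite{BBL,Wagner}. The new part is necessity.

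\begin{thm}\label{infinite}
Consider a Feller process on $\{0,1\}^S$ whose generator $\Omega$ has the cylinder functions as a core. The process preserves the strong Rayleigh property if and only if, for all cylinder functions $\varphi$,
\begin{equation}\label{sep}
\begin{split}
\Omega\varphi(\eta)={}&\sum_{\{j,k\}}s_{jk}\big(\varphi(\eta^{jk})-\varphi(\eta)\big)\\
&+\sum_j\big(d_j\eta_j+b_j(1-\eta_j)\big)\big(\varphi(\eta^j)-\varphi(\eta)\big),
\end{split}
\end{equation}
where $s_{jk}=s_{kj}$, $d_j$ and $b_j$ are non-negative constants with $\sum_ks_{jk}<\infty$ for each $j$.
\end{thm}
\begin{proof}
Assume that the property is preserved. Fix a configuration $\omega$ and a finite set $\Lambda\subset S$ with $|\Lambda|\geq2$. Start the process with law $\mu$ on $\Lambda$ and with the values of $\omega$ elsewhere, and let $T_t\mu$ be the marginal on $\Lambda$ at time $t$. On generating polynomials, $T_t$ preserves $\SP$. Moreover, $T_t=I+tA+o(t)$, where $A$ has the form (\ref{gen}): the rate $r(\eta,\xi)$ is $\Omega$ applied to the indicator of $\xi$, evaluated at $\eta$ extended by $\omega$. By Theorem \ref{markov}, these rates are as in Proposition \ref{rates}, with constants that may depend on $\Lambda$ and $\omega$.

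Let $j\in\Lambda\subset\Lambda'$. The rate of removal at $j$ for $\Lambda$ equals the rate of removal for $\Lambda'$ plus the rates of the jumps from $j$ to vacant sites of $\Lambda'\setminus\Lambda$. These jump rates do not depend on the other sites of $\Lambda$. Hence $\delta_j$ is the same for $\Lambda$ and for $\Lambda'$. Evaluating at the configuration in which $\Lambda'$ is full, we get
\[
\delta_j(|\Lambda'|-1)\leq\|\Omega\eta_j\|_\infty<\infty,
\]
where $\eta_j$ denotes the coordinate function. Since $\Lambda'$ is arbitrary, $\delta_j=0$. In the same way $\beta_j=0$, and so the jump rates are symmetric.

A continuous function of infinitely many binary variables is constant if it is unaffected by changing finitely many of them. On the set $\{\eta_j=1,\eta_k=0\}$, the continuous function $\Omega[(1-\eta_j)\eta_k]$ equals the jump rate $s_{jk}$ for any $\Lambda$ containing $j$ and $k$. It is therefore constant, and $s_{jk}$ depends on neither $\Lambda$ nor $\omega$.

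On the set $\{\eta_j=1\}$, the function $-\Omega\eta_j-\sum_{k\in\Lambda\setminus\{j\}}s_{jk}(1-\eta_k)$ is the rate of removal for $\Lambda$. It is non-negative and does not depend on the values of $\eta$ in $\Lambda\setminus\{j\}$. It follows that $\sum_ks_{jk}\leq\|\Omega\eta_j\|_\infty$, and that
\[
-\Omega\eta_j-\sum_{k\neq j}s_{jk}(1-\eta_k)
\]
is continuous and unaffected by finite changes. So it is a constant $d_j$, and evaluation at $\eta\equiv1$ shows that $d_j\geq0$. Creation is treated in the same way. The two sides of (\ref{sep}) now induce the same rates for every $\Lambda$ and $\omega$, so they are equal.

Conversely, let $\Omega_\Lambda$ be obtained by restricting the sums in (\ref{sep}) to a finite set $\Lambda$. On any finite set containing $\Lambda$ it defines a chain whose operator has order at most two. By (\ref{pjk}), each $Q_{e_j+e_k}$ is either $-s_{jk}(x_j-x_k)^2$ or zero. By Theorem \ref{main}, this chain preserves the strong Rayleigh property. As $\Lambda\uparrow S$, we have $\Omega_\Lambda\varphi\to\Omega\varphi$ uniformly for each $\varphi$ in the core. The semigroups therefore converge strongly, by the Trotter--Kurtz theorem \cite[Theorem I.2.12]{Liggett}. Theorem \ref{facts}(a) completes the proof.
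\end{proof}

\section{A note on quantum spin systems}\label{quantum}
Identify $(\C^2)^{\otimes n}$ with $V_\one^\C$ by sending the basis vector $|\eta\rangle$ to $z^\eta$. Let $X_j,Y_j,Z_j$ be the Pauli matrices at site $j$, with $Z|0\rangle=|0\rangle$. We call an operator {\it Lee--Yang} if it preserves the set of polynomials without zeros in $\D^n$. This property of $e^{-tH}$ underlies the circle theorems in \cite{Asano,SF}, and sufficiency in the next theorem is essentially due to those authors. For diagonal $H$, necessity corresponds to Ruelle's theorem \cite{Ruelle}.

\begin{thm}\label{spins}
Let $H$ be a Hermitian operator on $(\C^2)^{\otimes n}$. Then $e^{-tH}$ is Lee--Yang for all $t\geq0$ if and only if
\[
-H=c+\sum_j\big(h_jZ_j+h_j'X_j+h_j''Y_j\big)
+\sum_{j<k}\left(J_{jk}Z_jZ_k+(X_j,Y_j)K_{jk}\begin{pmatrix}X_k\\Y_k\end{pmatrix}\right),
\]
where all constants and the $2\times2$ matrices $K_{jk}$ are real, $h_j\geq0$, and $J_{jk}$ is at least the operator norm $\|K_{jk}\|$.
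\end{thm}
\begin{proof}
The Cayley transform sends $|0\rangle$ to $x+i$ and $|1\rangle$ to $x-i$. Conjugation by it turns the Pauli matrices into
\[
X=2x\partial-1,\qquad Y=(1-x^2)\partial+x,\qquad Z=i\big((1+x^2)\partial-x\big).
\]
We apply Theorem \ref{main} to $A=-\mathcal CH\mathcal C^{-1}$, which is a real linear combination of products of these operators at distinct sites. Their leading coefficients are linearly independent. As in the proof of Proposition \ref{rates}, condition (i) holds exactly when each product involves at most two sites.

Assume this, and put $u_j=(2x_j,1-x_j^2)/(1+x_j^2)$, which ranges over a dense subset of the unit circle. Let $w\in\R^2$ list the coefficients of $X_jZ_k$ and $Y_jZ_k$, and let $w'$ list those of $Z_jX_k$ and $Z_jY_k$. Then
\[
\frac{Q_{e_j+e_k}}{(1+x_j^2)(1+x_k^2)}=u_jK_{jk}u_k^T-J_{jk}+i\,(w\cdot u_j+w'\cdot u_k).
\]
So (ii) holds exactly when $w=w'=0$ and $J_{jk}\geq\|K_{jk}\|$ for all $j<k$. In that case every term of $A$ other than the $h_jZ_j$ is a real operator. Hence $\im Q_{e_j}=h_j(1+x_j^2)$, and (iii) says that $h_j\geq0$.
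\end{proof}

\section{Open problems}\label{open}
Condition (\ref{adm}) is a family of inequalities indexed by matrices. The proof of Proposition \ref{rates} used only those for which $q$ factors.

\begin{prob}
In Theorem \ref{markov}, is it enough to verify {\rm(\ref{adm})} when $q$ is a product of two linear forms?
\end{prob}

The proof of Proposition \ref{crossing} takes place in a space of finite dimension, whereas \cite{LV} allows any number of particles at a site.

\begin{prob}
Extend Theorem \ref{markov} to chains on $\mathbb Z_{\geq0}^n$.
\end{prob}

Theorem \ref{spins} concerns the operator $e^{-tH}$. A condition on the partition function alone involves only its diagonal entries, and our argument does not apply to it.

\begin{prob}
For which Hermitian $H$ is the polynomial $\sum_\eta\langle\eta|e^{-tH}|\eta\rangle z^\eta$ free of zeros in $\D^n$ for all $t\geq0$?
\end{prob}

\begin{thebibliography}{99}
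\bibitem{Angenent} S. Angenent, {\it The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. {\bf 390} (1988), 79--96.
\bibitem{Asano} T. Asano, {\it Theorems on the partition functions of the Heisenberg ferromagnets}, J. Phys. Soc. Japan {\bf 29} (1970), 350--359.
\bibitem{BB} J. Borcea and P. Br\"and\'en, {\it The Lee--Yang and P\'olya--Schur programs. I. Linear operators preserving stability}, Invent. Math. {\bf 177} (2009), 541--569.
\bibitem{BBL} J. Borcea, P. Br\"and\'en and T. M. Liggett, {\it Negative dependence and the geometry of polynomials}, J. Amer. Math. Soc. {\bf 22} (2009), 521--567.
\bibitem{Chasse} M. Chasse, {\it Linear preservers and entire functions with restricted zero loci}, Ph.D. thesis, University of Hawai`i, 2011.
\bibitem{COSW} Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner, {\it Homogeneous multivariate polynomials with the half-plane property}, Adv. in Appl. Math. {\bf 32} (2004), 88--187.
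\bibitem{FP} T. Forg\'acs and A. Piotrowski, {\it Hermite multiplier sequences and their associated operators}, arXiv:1312.6187.
\bibitem{Harris} T. E. Harris, {\it A correlation inequality for Markov processes in partially ordered state spaces}, Ann. Probab. {\bf 5} (1977), 451--454.
\bibitem{Liggett} T. M. Liggett, {\it Interacting Particle Systems}, Springer, New York, 1985.
\bibitem{LV} T. M. Liggett and A. Vandenberg-Rodes, {\it Stability on $\{0,1,2,\dots\}^S$: birth-death chains and particle systems}, in: Notions of Positivity and the Geometry of Polynomials, Birkh\"auser, Basel, 2011, 311--329.
\bibitem{Nuij} W. Nuij, {\it A note on hyperbolic polynomials}, Math. Scand. {\bf 23} (1968), 69--72.
\bibitem{PS} G. P\'olya and J. Schur, {\it \"Uber zwei Arten von Faktorenfolgen in der Theorie der algebraischen Gleichungen}, J. Reine Angew. Math. {\bf 144} (1914), 89--113.
\bibitem{Purbhoo} K. Purbhoo, {\it Total nonnegativity and stable polynomials}, Canad. Math. Bull. {\bf 61} (2018), 836--847.
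\bibitem{Ruelle} D. Ruelle, {\it Characterization of Lee--Yang polynomials}, Ann. of Math. (2) {\bf 171} (2010), 589--603.
\bibitem{SF} M. Suzuki and M. E. Fisher, {\it Zeros of the partition function for the Heisenberg, ferroelectric, and general Ising models}, J. Math. Phys. {\bf 12} (1971), 235--246.
\bibitem{Wagner} D. G. Wagner, {\it Multivariate stable polynomials: theory and applications}, Bull. Amer. Math. Soc. {\bf 48} (2011), 53--84.
\end{thebibliography}
\end{document}
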